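\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bz}{\mathbf Z}
\newcommand{\br}{\mathbf R}
\newcommand{\bc}{\mathbf C}
\newcommand{\bu}{\mathbf U}
\newcommand{\boa}{\mathbf a}
\newcommand{\bob}{\mathbf b}
\newcommand{\blambda}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[Convexity, tensor products and Schur positivity]{Convexity, tensor products and Schur positivity\\ for arbitrary simple Lie algebras}
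\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lie g$ be any complex simple Lie algebra. We construct a nonzero finite-dimensional module $M$, depending only on $\lie g$, such that $M\otimes V(\lambda_1)\otimes V(\lambda_2)$ embeds in $M\otimes V(\mu_1)\otimes V(\mu_2)$ whenever $\mu_1+\mu_2=\lambda_1+\lambda_2$ and $\mu_1$ lies on the segment joining $\lambda_1$ to $\lambda_2$. Thus Schur log-concavity holds in every type after tensoring with one fixed module. A similar result holds for any number of factors.

We also prove, in every type and with no auxiliary factor, several cases of the conjecture of Chari, Fourier and Sagaki. For every comparable pair in their poset we obtain the predicted inequality of multiplicities for all highest weights in an explicit box, and for three infinite families we obtain the full inclusion of tensor products.
\end{abstract}

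\maketitle

\section*{Introduction}

We start from a remark about triangles. Let $V(r)$ be the simple $\lie{sl}_2$-module of dimension $r+1$. Then $V(t)$ occurs in $V(r)\otimes V(s)$ exactly when $r+s-t$ is even and $r,s,t$ are the sides of a possibly degenerate triangle. Once $t$ and $r+s$ are fixed, this confines $r-s$ to an interval centered at the origin. So convexity and symmetry alone show that the tensor product grows as $r$ and $s$ move towards each other.

Now let $\lie g$ be any simple Lie algebra, and let $V(\lambda)$ be the simple module with highest weight $\lambda$. Chari, Fourier and Sagaki \cite{CFS} conjectured that
\begin{equation}\label{intro1}
V(\lambda_1)\otimes V(\lambda_2)\hookrightarrow V(\mu_1)\otimes V(\mu_2)
\end{equation}
whenever the two pairs have the same sum and the second is at least as balanced as the first on every coroot. They proved the resulting inequality of dimensions in general, and the inclusion itself for $\lie{sl}_3$ and for multiples of a minuscule weight. Type $A$ has recently been settled by Speyer \cite{Sp}. A basic special case is \emph{Schur log-concavity}, where $\mu_1=\mu_2$ is the midpoint of $\lambda_1$ and $\lambda_2$. Even here the argument for $\lie{sl}_2$ breaks down, because multiplicities count lattice points in polytopes while convexity controls volumes.

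Our first result is that one fixed tensor factor absorbs this discrepancy. There is a nonzero finite-dimensional module $M$, \emph{independent of the weights}, such that
$$
M\otimes V(\lambda_1)\otimes V(\lambda_2)\hookrightarrow M\otimes V\Bigl(\frac{\lambda_1+\lambda_2}2\Bigr)^{\otimes 2}
$$
for all dominant $\lambda_1,\lambda_2$ with integral midpoint. The same $M$ gives, for every dominant weight $\omega$ and any two partitions $a,b$ of the same integer such that $a$ dominates $b$,
$$
M\otimes V(a_1\omega)\otimes\cdots\otimes V(a_k\omega)\hookrightarrow M\otimes V(b_1\omega)\otimes\cdots\otimes V(b_k\omega).
$$
Up to the factor $M$, this extends the theorem of \cite{CFS} on minuscule weights to all dominant weights.

Our other results concern \eqref{intro1} itself. Put $\lambda=\lambda_1+\lambda_2$. For any two pairs as in the conjecture, we prove the expected inequality between the multiplicities of $V(\lambda-\sum b_i\alpha_i)$, provided that $2b_i\le\lambda(h_i)$ at every node where $\lambda(h_i)\ne0$. When $\lambda_1-\lambda_2$ is dominant we prove the whole of \eqref{intro1} in three cases: $\lambda_1$ is large on the support of $\lambda_2$; $\lambda_2$ is a multiple of a cominuscule weight; or $\lambda_2$ is a Steinberg weight and $\mu_2$ satisfies a congruence.

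The proofs are uniform, and our main interest is in the types $F_4$, $E_6$, $E_7$ and $E_8$. We do not prove the full conjecture. In particular, we do not know how to remove $M$ from the two inclusions above in general.

Section~\ref{s1} fixes notation. In Section~\ref{s2} we state the main theorem and compare it with earlier work. The module $M$ is constructed in Section~\ref{s3}. Section~\ref{s4} expresses tensor product multiplicities in terms of a Levi subalgebra and introduces certain spaces of leading terms. In Section~\ref{s5} we compare these spaces using Hall's marriage theorem, and in Section~\ref{s6} we treat the three families.

\section{Preliminaries}\label{s1}

\subsection{}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a finite-dimensional complex simple Lie algebra, with simple roots $\alpha_i$, simple coroots $h_i$ and fundamental weights $\omega_i$, $i\in I$. We write $R^+$ for the positive roots, $h_\alpha$ for the coroot of $\alpha\in R^+$, and $f_\alpha$ for a root vector of weight $-\alpha$, with $f_i=f_{\alpha_i}$. The weight and root lattices are $P$ and $Q$, and $P^+=\sum\bz_+\omega_i$, $Q^+=\sum\bz_+\alpha_i$, $\rho=\sum\omega_i$. The Weyl group is $W$ and its longest element is $w_0$.

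For $\xi\in P^+$ put $\supp\xi=\{i:\xi(h_i)\ne0\}$. For $\alpha\in R^+$ let $I(\alpha)$ be the set of $i$ such that $\alpha_i$ occurs in $\alpha$; it is connected in the Dynkin diagram. If $U\subset I$ is nonempty and connected, then
$$h_U=\sum_{i\in U}h_i$$
is the coroot of a positive root.

\subsection{}
For $J\subset I$ let $R_J^+=\{\alpha\in R^+:I(\alpha)\subset J\}$, and let $\lie l_J=\lie n_J^-\oplus\lie h\oplus\lie n_J^+$ be the corresponding Levi subalgebra. If $\xi\in P$ and $\xi(h_i)\ge0$ for $i\in J$, we denote by $V_J(\xi)$ the simple $\lie l_J$-module generated by a highest weight vector $v_\xi$ of weight $\xi$. As an $\lie n^-_J$-module,
\begin{equation}\label{pres}
V_J(\xi)\cong\bu(\lie n_J^-)\Big/\sum_{i\in J}\bu(\lie n_J^-)f_i^{\xi(h_i)+1}.
\end{equation}
When $V_J(\xi)$ is one-dimensional we write $\bc_\xi$ for it. We put $V(\xi)=V_I(\xi)$ and $\chi(\xi)=\ch V(\xi)$.

Suppose that $X$ is a direct sum of modules $V_J(\nu)$ and has finite-dimensional weight spaces. The multiplicities are determined by the character of $X$, and
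\begin{equation}\label{coinv}
[X:V_J(\nu)]=\dim\,(X/\lie n_J^-X)_\nu .
\end{equation}
We write $X\hookrightarrow Y$ if $X$ is isomorphic to a submodule of $Y$. For modules of this kind, that is equivalent to inequality of all multiplicities.

\section{The two orders and the main result}\label{s2}

\subsection{}
For $\lambda\in P^+$ and $k\ge2$, let $P^+(\lambda,k)$ consist of the tuples $\blambda=(\lambda_1,\dots,\lambda_k)$ of dominant weights with sum $\lambda$. Put
$$
V(\blambda)=V(\lambda_1)\otimes\cdots\otimes V(\lambda_k),\qquad m_\nu(\blambda)=[V(\blambda):V(\nu)].
$$
Following \cite{CFS}, write $\blambda\preceq\bmu$ if, for every $\alpha\in R^+$ and $1\le j\le k$, the sum of the $j$ smallest numbers $\lambda_s(h_\alpha)$ is at most the sum of the $j$ smallest numbers $\mu_s(h_\alpha)$. For $k=2$ this reads
\begin{equation}\label{order}
\min\{\lambda_1(h_\alpha),\lambda_2(h_\alpha)\}\le\min\{\mu_1(h_\alpha),\mu_2(h_\alpha)\},\qquad\alpha\in R^+.
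\end{equation}

\begin{conj}[\cite{CFS}]
If $\blambda\preceq\bmu$ in $P^+(\lambda,2)$, then $V(\blambda)\hookrightarrow V(\bmu)$.
\end{conj}

We also write $\blambda\trianglelefteq\bmu$ if $\bmu$ lies in the convex hull of the tuples obtained by permuting the entries of $\blambda$. The sum of the $j$ smallest of $k$ numbers is a symmetric concave function, so $\blambda\trianglelefteq\bmu$ implies $\blambda\preceq\bmu$. For $k=2$, the relation $\blambda\trianglelefteq\bmu$ says that $\mu_1$ lies on the segment from $\lambda_1$ to $\lambda_2$.

\begin{thm}\label{main}
Let $\lie g$ be any finite-dimensional complex simple Lie algebra.
\begin{enumerate}
\item[(i)] For each $k\ge2$ there is a nonzero finite-dimensional $\lie g$-module $M_k$, depending only on $\lie g$ and $k$, such that for all $\lambda\in P^+$ and $\blambda,\bmu\in P^+(\lambda,k)$,
$$
\blambda\trianglelefteq\bmu\implies M_k\otimes V(\blambda)\hookrightarrow M_k\otimes V(\bmu).
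$$
If all entries of $\blambda$ and $\bmu$ lie in $\bz_+\omega$ for some $\omega\in P^+$, then, whatever the value of $k$,
$$
\blambda\preceq\bmu\implies M_2\otimes V(\blambda)\hookrightarrow M_2\otimes V(\bmu).
$$
\item[(ii)] Let $\blambda\preceq\bmu$ in $P^+(\lambda,2)$, and let $\nu=\lambda-\sum_ib_i\alpha_i\in P^+$ with $b_i\in\bz_+$. If
\begin{equation}\label{box}
b_i\le\max\{\mu_1(h_i),\mu_2(h_i)\}\quad\text{for all }i\in\supp\lambda,
\end{equation}
then $m_\nu(\blambda)\le m_\nu(\bmu)$.
\item[(iii)] Let $\blambda\preceq\bmu$ in $P^+(\lambda,2)$, with $\lambda_1-\lambda_2\in P^+$. Then $V(\blambda)\hookrightarrow V(\bmu)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\lambda(h_i)\ge2d_i$ for all $i\in\supp\lambda_2$, where $\lambda_2-w_0\lambda_2=\sum_id_i\alpha_i$.
\item[(b)] $\lambda_2\in\bz_+\omega_i$, where $\alpha_i$ has coefficient $1$ in the highest root.
\item[(c)] $\lambda_2=(\ell-1)\rho$ and $\mu_2+\rho\in\ell P$, where $\ell>1$ is odd, and is prime to $3$ if $\lie g$ has type $G_2$.
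\end{enumerate}
\end{enumerate}
\end{thm}

\subsection{}
The character of $M_k$ is a multiple of the generating function of the values of a box spline on the root lattice. With this choice, the multiplicities in $M_k\otimes V(\blambda)$ are exactly proportional to volumes of polytopes, and the Brunn--Minkowski inequality gives (i).

Both ingredients come from earlier work. The log-concavity of these volumes is due to Okounkov \cite{O2}; for the multiplicities themselves log-concavity is false \cite{CDW}. The expression of the volume as a local average of multiplicities was found by Coquereaux and Zuber \cite{CZ} and developed in \cite{ER,CMZ}. Our contribution in (i) is to combine them into inclusions of modules, and we derive the form of each that we need. Inclusions which appear after tensoring with an auxiliary module, allowed to depend on the modules being compared, were studied for $SU(n)$ by Fritz \cite{Fr}.

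\subsection{}
In type $A$, Schur log-concavity was conjectured by Okounkov \cite{O1} and proved by Lam, Postnikov and Pylyavskyy \cite{LPP}. The type $A$ case of the conjecture above is also due to those three authors. Dobrovolska and Pylyavskyy \cite{DP} proved the containment of supports, and Speyer \cite{Sp} proved the full statement; see \cite{LN} for skew shapes. Speyer also argues from symmetry and log-concavity. His log-concavity is discrete, and rests on a lattice structure in a type $A$ model for the multiplicities.

Outside type $A$, Barth and Kus \cite{BK} treat Lie algebras of rank two, and Naoi \cite{N} treats Kirillov--Reshetikhin modules. Gupta, Raghavan and Viswanath \cite{GRV} obtain other Schur positivity results from presentations of Kostant--Kumar modules.

\subsection{}
The spaces of leading terms used for (ii) and (iii)(a) are dual to the PBW-graded modules of Feigin, Fourier and Littelmann \cite{FFL}. The idea of comparing tensor products after such a degeneration comes from the approach to the conjecture through fusion products; see \cite{Fo,BK}. That approach asks for defining relations of the degenerate modules. We need no such presentation, because under \eqref{box} the required elements can be written down as products.

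\section{Proof of Theorem~\ref{main}\,{\rm(i)}}\label{s3}

Fix $k\ge2$, and put $N=\#R^+$ and $d=(k-1)N$. Let $\lie h^*_\br$ be the real span of $P$, with the Lebesgue measure for which $Q$ has covolume $1$, and let $C\subset\lie h^*_\br$ be the closed dominant chamber. For $a\in\lie h_\br^*$ and $h\in\lie h$ set
$$
A_a(h)=\sum_{w\in W}\sgn(w)e^{(wa)(h)},\qquad\pi(h)=\prod_{\alpha\in R^+}\alpha(h).
$$
Weyl's formulas are $\chi(\xi)=A_{\xi+\rho}/A_\rho$ and $A_\rho=\prod_{\alpha\in R^+}(e^{\alpha/2}-e^{-\alpha/2})$.

\subsection{}\label{spline}
Let $\beta_1,\dots,\beta_d$ be a list containing each positive root $k-1$ times. Let $B$ be the density of the image of Lebesgue measure on $[-\frac12,\frac12]^d$ under $t\mapsto\sum t_j\beta_j$. This is the centered box spline of the list. It is $W$-invariant and compactly supported, and
\begin{equation}\label{laplace}
\int B(c)e^{c(h)}\,dc=\bigl(A_\rho(h)/\pi(h)\bigr)^{k-1}.
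\end{equation}

A box spline is continuous if its list still spans after any one member is deleted \cite[Chapter I]{BHR}. This holds here unless $\lie g=\lie{sl}_2$ and $k=2$, in which case $B$ is the indicator function of $[-\alpha_1/2,\alpha_1/2]$. So $B$ is always continuous at each point of $Q$. For $\tau\in Q$, the value $B(\tau)$ is the lattice-normalized volume of a rational slice of the cube, and so is rational. Also $B(0)>0$. Define
$$
\Theta_k=\sum_{\tau\in Q}B(\tau)e^\tau .
$$
This is a nonzero rational linear combination of irreducible characters. For $\blambda\in P^+(\lambda,k)$ and $c\in\lie h_\br^*$ put
$$
F_\blambda(c)=\sum_{\nu\in P^+}m_\nu(\blambda)\sum_{w\in W}\sgn(w)\,B\bigl(c-w(\nu+\rho)\bigr).
$$
The function $F_\blambda$ is unchanged if the entries of $\blambda$ are permuted.

\begin{lem}
The function $F_\blambda$ is continuous at each point of $\lambda+\rho+Q$, and
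\begin{gather}
\Theta_k\cdot\ch V(\blambda)=\sum_{\nu\in P^+\cap(\lambda+Q)}F_\blambda(\nu+\rho)\,\chi(\nu),\label{theta}\\
\pi(h)^{k-1}\int F_\blambda(c)e^{c(h)}\,dc=\prod_{s=1}^kA_{\lambda_s+\rho}(h).\label{Flap}
\end{gather}
\end{lem}

\begin{proof}
If $m_\nu(\blambda)\ne0$, then $w(\nu+\rho)\in\lambda+\rho+Q$ for all $w\in W$. This gives the continuity. Now use
$$
A_\rho\cdot\ch V(\blambda)=\sum_\nu m_\nu(\blambda)\sum_{w\in W}\sgn(w)e^{w(\nu+\rho)}.
$$
Multiplying by $\Theta_k$, we get $A_\rho\Theta_k\ch V(\blambda)=\sum_{c\in\lambda+\rho+Q}F_\blambda(c)e^c$. The coefficient of $\chi(\nu)$ in a $W$-invariant element $f$ is the coefficient of $e^{\nu+\rho}$ in $A_\rho f$, and \eqref{theta} follows. By \eqref{laplace}, the left side of \eqref{Flap} is $A_\rho^k\ch V(\blambda)$, which equals the right side.
\end{proof}

\subsection{}\label{bz}
We use the following consequence of \cite[Theorem 2.2]{BZ}. For $t=(t_\alpha)_{\alpha\in R^+}\in\br^N$ put $p(t)=\sum t_\alpha\alpha$.

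\begin{thm*}
There is a convex polyhedral cone $\mathcal K\subset C\times C\times\br_{\ge0}^N$ such that, for all $a,b,\nu\in P^+$,
$$
m_\nu(a,b)=\#\{t\in\bz^N:(a,b,t)\in\mathcal K,\ a+b-p(t)=\nu\}.
$$
\end{thm*}

After adding linear inequalities, we may assume that $a+b-p(t)\in C$ on $\mathcal K$. Given $\boa=(a_1,\dots,a_k)\in C^k$ and $t=(t^2,\dots,t^k)\in(\br^N)^{k-1}=\br^d$, define
$$
c_1=a_1,\qquad c_s=c_{s-1}+a_s-p(t^s)\quad(2\le s\le k),\qquad q(\boa,t)=c_k,
$$
and let
$$
\Pi(\boa)=\{t\in\br^d:(c_{s-1},a_s,t^s)\in\mathcal K\ \text{ for }2\le s\le k\}.
$$
The set $\Pi(\boa)$ is a bounded polytope, since $t\ge0$ and each $c_s$ has nonnegative height. The pairs $(\boa,t)$ with $t\in\Pi(\boa)$ form a convex cone, on which the linear map $q$ takes values in $C$. Applying the theorem $k-1$ times gives
\begin{equation}\label{iter}
\prod_{s=1}^k\chi(a_s)=\sum_{t\in\Pi(\boa)\cap\bz^d}\chi\bigl(q(\boa,t)\bigr),\qquad\boa\in(P^+)^k.
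\end{equation}

\subsection{}\label{volume}
Write $\blambda+\rho=(\lambda_1+\rho,\dots,\lambda_k+\rho)$. For a closed ball $\Omega$ in the interior of $C$, put
$$
\Pi(\boa,\Omega)=\{t\in\Pi(\boa):q(\boa,t)\in\Omega\}.
$$

\begin{prop}
For all $\blambda\in P^+(\lambda,k)$ we have $\displaystyle\int_\Omega F_\blambda(c)\,dc=\vol\Pi(\blambda+\rho,\Omega)$.
\end{prop}

\begin{proof}
Let $\boa=\blambda+\rho$ and let $m$ be a positive integer. Apply \eqref{iter} to $m\boa$, evaluate at $h/m$, and multiply by $A_\rho(h/m)^k$. Since $\Pi(m\boa)=m\Pi(\boa)$, the result is
$$
\prod_{s=1}^kA_{a_s+\rho/m}(h)=\bigl(m^NA_\rho(h/m)\bigr)^{k-1}\cdot m^{-d}\sum_{t\in\Pi(\boa)\cap m^{-1}\bz^d}A_{q(\boa,t)+\rho/m}(h).
$$
As $m\to\infty$ we have $m^NA_\rho(h/m)\to\pi(h)$, and the Riemann sums converge. Hence
$$
\prod_{s=1}^kA_{a_s}(h)=\pi(h)^{k-1}\int_{\Pi(\boa)}A_{q(\boa,t)}(h)\,dt .
$$
Let $\sigma$ be the image of Lebesgue measure on $\Pi(\boa)$ under $t\mapsto q(\boa,t)$. Comparing with \eqref{Flap}, we see that the compactly supported signed measures $\sum_w\sgn(w)\,w_*\sigma$ and $F_\blambda(c)\,dc$ have the same Laplace transform. They are therefore equal. Since $\sigma$ is supported on $C$, only the term $w=1$ gives mass to $\Omega$.
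\end{proof}

\subsection{}
We can now prove Theorem~\ref{main}(i). Shrinking $\Omega$ to the point $\nu+\rho$ in Proposition~\ref{volume} shows that every coefficient in \eqref{theta} is nonnegative. For $\blambda=(0,\dots,0)$, this says that $\Theta_k$ is a nonnegative rational combination of irreducible characters. Choose a positive integer $D$ clearing the denominators, and define $M_k$ by
$$\ch M_k=D\,\Theta_k .$$

Suppose that $\blambda\trianglelefteq\bmu$, say $\bmu=\sum_{\tau\in S_k}r_\tau\,\tau\blambda$ with $r_\tau\ge0$ and $\sum r_\tau=1$. Fix $\Omega$. By Proposition~\ref{volume}, the sets $\Pi(\tau\blambda+\rho,\Omega)$, $\tau\in S_k$, all have the same volume $v=\int_\Omega F_\blambda$. We claim that
$$\int_\Omega F_\bmu=\vol\Pi(\bmu+\rho,\Omega)\ge v.$$
This is clear if $v=0$. Otherwise all these sets are nonempty. The set of pairs $(\boa,t)$ with $t\in\Pi(\boa,\Omega)$ is convex, so
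$$
\Pi(\bmu+\rho,\Omega)\supset\sum_{\tau\in S_k}r_\tau\,\Pi(\tau\blambda+\rho,\Omega),
$$
and the claim follows from the Brunn--Minkowski inequality. Shrinking $\Omega$ gives $F_\blambda(\nu+\rho)\le F_\bmu(\nu+\rho)$ for all $\nu\in P^+\cap(\lambda+Q)$. By \eqref{theta}, we have $M_k\otimes V(\blambda)\hookrightarrow M_k\otimes V(\bmu)$.

Finally, suppose that all entries lie in $\bz_+\omega$, with $\omega\ne0$, and that $\blambda\preceq\bmu$. Then the partition formed by the coefficients of $\blambda$ dominates that of $\bmu$. So, up to permutation, $\bmu$ is reached from $\blambda$ by steps which replace two entries $(a\omega,b\omega)$, $a\ge b+2$, with $((a-1)\omega,(b+1)\omega)$. Each step is an instance of $\trianglelefteq$ for two factors. Tensor the corresponding inclusion with the other $k-2$ factors, and compose. This proves the second assertion.\qed

\section{Levi subalgebras and leading terms}\label{s4}

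Throughout this section we fix a subset $Z\subset I$. For $Z\subset J\subset I$, let $\lie u_J$ be the span of the $f_\alpha$ with $\alpha\in R_J^+\setminus R_Z^+$, and put $\lie u=\lie u_I$. We call $(J,K)$ a \emph{splitting} if $J\cup K=I$ and $J\cap K=Z$. In that case let $\lie c_{J,K}$ be the span of the $f_\alpha$ with $\alpha\notin R_J^+\cup R_K^+$. Then
$$\lie u=\lie u_J\oplus\lie c_{J,K}\oplus\lie u_K$$
as $\lie l_Z$-modules.

\subsection{}\label{levi}
We first bound a tensor product multiplicity by a multiplicity for $\lie l_Z$.

\begin{lem}
Let $(J,K)$ be a splitting, let $\xi_1,\xi_2\in P^+$, and let $\nu=\xi_1+\xi_2-\sum b_i\alpha_i\in P^+$. Then
$$
m_\nu(\xi_1,\xi_2)\le[V_J(\xi_1)\otimes S(\lie c_{J,K})\otimes V_K(\xi_2):V_Z(\nu)].
$$
Equality holds if $b_i\le\xi_1(h_i)$ for all $i\notin J$ and $b_i\le\xi_2(h_i)$ for all $i\notin K$.
\end{lem}

\begin{proof}
Write $\lie c=\lie c_{J,K}$. Let $X_1$ and $X_2$ be the generalized Verma modules for $\lie g$ induced from $V_J(\xi_1)$ and $V_K(\xi_2)$, and put $X=X_1\otimes X_2$. The surjection $X\to V(\xi_1)\otimes V(\xi_2)$ and \eqref{coinv} give
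\begin{equation}\label{verma}
m_\nu(\xi_1,\xi_2)\le\dim(X/\lie n^-X)_\nu=[X/\lie uX:V_Z(\nu)].
\end{equation}
By \eqref{pres}, the kernel of $X_1\to V(\xi_1)$ is generated over $\lie n^-$ by the vectors $f_i^{\xi_1(h_i)+1}v_{\xi_1}$ with $i\notin J$, and similarly for $X_2$. Under the additional hypothesis, the kernel of $X\to V(\xi_1)\otimes V(\xi_2)$ therefore has no vector of weight $\nu$, and \eqref{verma} is an equality.

It remains to find the character of $X/\lie uX$. The subspace $\lie a=\lie c\oplus\lie u_K$ is an ideal of $\lie u$ normalized by $\lie l_J$, and $X_1=\bu(\lie a)\otimes V_J(\xi_1)$. Hence $X/\lie aX\cong V_J(\xi_1)\otimes X_2$ as $\lie l_J$-modules. Next, $X_2=\bu(\lie u_J\oplus\lie c)\otimes V_K(\xi_2)$ is free over $\bu(\lie u_J)$ on a set of weight vectors, and so is its tensor product with $V_J(\xi_1)$. Taking $\lie u_J$-coinvariants therefore divides the character by $\ch S(\lie u_J)$, and we get
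$$\ch X/\lie uX=\ch V_J(\xi_1)\cdot\ch S(\lie c)\cdot\ch V_K(\xi_2).$$
This proves the lemma.
\end{proof}

\subsection{}\label{leading}
Let $z_\alpha$, $\alpha\in R^+\setminus R_Z^+$, be the coordinates on $\lie u$ dual to the $f_\alpha$. We regard the rings of polynomial functions $\bc[\lie u_J]$ and $\bc[\lie c_{J,K}]$ as $\lie l_Z$-stable subrings of $\bc[\lie u]$. Besides the usual degree, $\bc[\lie u]$ has a \emph{multidegree} in $\bz_+^{I\setminus Z}$, for which $z_\alpha$ has multidegree $(c_i)_{i\notin Z}$ if $\alpha=\sum c_i\alpha_i$. The action of $\lie l_Z$ preserves both gradings. The multidegree is determined by the weight, so every $\lie l_Z$-submodule is multigraded.

Let $P_Z^+=\{\xi\in P^+:\xi(h_i)=0\text{ for }i\in Z\}$. For $\xi\in P_Z^+$ and $\varphi\in V_J(\xi)^*$, consider the polynomial
$$
G_\varphi(u)=\varphi\bigl(\exp(u)v_\xi\bigr),\qquad u\in\lie u_J .
$$
The \emph{leading term} of a nonzero polynomial is its nonzero homogeneous component of lowest usual degree. Let $L_J(\xi)\subset\bc[\lie u_J]$ be the span of the leading terms of the $G_\varphi$. It depends only on the numbers $\xi(h_i)$, $i\in J$.

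The vector $v_\xi$ spans an $\lie l_Z$-submodule, so $V_J(\xi)=\bu(\lie u_J)v_\xi$. This space is spanned by the vectors $u^mv_\xi$ with $u\in\lie u_J$ and $m\ge0$, so $\varphi\mapsto G_\varphi$ is injective. The filtration by order of vanishing at $0$ is $\lie l_Z$-stable, and therefore
\begin{equation}\label{dual}
V_J(\xi)\cong L_J(\xi)^*\otimes\bc_\xi\quad\text{as $\lie l_Z$-modules}.
\end{equation}

\begin{lem}
Let $Z\subset J\subset I$ and $\xi,\xi'\in P_Z^+$.
\begin{enumerate}
\item[(a)] We have $1\in L_J(\xi)$ and $L_J(\xi)L_J(\xi')\subset L_J(\xi+\xi')$.
\item[(b)] If $\alpha\in R_J^+$ and $i\in I(\alpha)\setminus Z$, then $z_\alpha\in L_J(\omega_i)$.
\item[(c)] If $Z\subset J_1\subset J$ and $g\in L_{J_1}(\xi)$ has multidegree $(c_i)$, then $g\in L_J(\bar\xi)$, where $\bar\xi=\sum_{i\notin Z}\min\{\xi(h_i),c_i\}\,\omega_i$.
\item[(d)] If $J=J_1\cup J_2$ and $J_1\cap J_2=Z$, then
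$$
L_J(\xi)\subset L_{J_1}(\xi)\cdot L_{J_2}(\xi)\cdot\bc\bigl[z_\alpha:\alpha\in R_J^+\setminus(R^+_{J_1}\cup R^+_{J_2})\bigr].
$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) The functional dual to $v_\xi$ gives the constant $1$. We have $G_\varphi G_{\varphi'}=G_\psi$, where $\psi$ is the restriction of $\varphi\otimes\varphi'$ to $V_J(\xi+\xi')\subset V_J(\xi)\otimes V_J(\xi')$. Leading terms multiply.

(b) Since $\omega_i(h_\alpha)>0$, the vector $f_\alpha v_{\omega_i}$ is nonzero. Choose $\varphi$ equal to $1$ on this vector and zero on the other weight spaces. Then $G_\varphi$ has leading term $z_\alpha$.

(c) By (a), $L_{J_1}(\bar\xi)\subset L_{J_1}(\xi)$. A relation $f_i^{m+1}$ in \eqref{pres} with $i\notin Z$ and $m\ge c_i$ has no effect in multidegree $(c_i)$. By \eqref{dual} the two spaces have the same dimension in this multidegree, and so $g\in L_{J_1}(\bar\xi)$. Now $V_{J_1}(\bar\xi)$ is the sum of the weight spaces of $V_J(\bar\xi)$ with weights in $\bar\xi-\sum_{i\in J_1}\bz_+\alpha_i$. Extending a functional by zero on the other weight spaces does not change the polynomial $G_\varphi$. Hence $L_{J_1}(\bar\xi)\subset L_J(\bar\xi)$.

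(d) Write $u=u_1+u'$, where $u_1\in\lie u_{J_1}$ and $u'$ lies in the span of the remaining root vectors of $\lie u_J$. The polynomial map $u\mapsto\log(\exp u'\exp u_1)$ fixes $0$, and its differential there is the identity. So $G_\varphi$ has the same leading term as
$$
\varphi\bigl(\exp(u')\exp(u_1)v_\xi\bigr)=\sum_mm(u')\,G_{\varphi_m}(u_1),
$$
where $m$ runs over distinct monomials and $\varphi_m\in V_{J_1}(\xi)^*$. Thus
$$L_J(\xi)\subset L_{J_1}(\xi)\otimes\bc[z_\alpha:\alpha\in R_J^+\setminus R^+_{J_1}].$$
The same holds with $J_2$ in place of $J_1$. The rings $\bc[\lie u_{J_1}]$ and $\bc[\lie u_{J_2}]$ involve disjoint sets of variables, so intersecting the two inclusions gives (d).
\end{proof}

\subsection{}\label{Dspace}
For a splitting $(J,K)$ and $\xi\in P_Z^+$, define an $\lie l_Z$-submodule of $\bc[\lie u]$ by
$$
D_{J,K}(\xi)=L_J(\xi)\cdot\bc[\lie c_{J,K}]\cdot L_K(\xi).
$$
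The three factors involve disjoint sets of variables. Writing $\vee$ for the multigraded dual, we get from \eqref{dual} that
\begin{equation}\label{Ddual}
V_J(\xi)\otimes S(\lie c_{J,K})\otimes V_K(\xi)\cong D_{J,K}(\xi)^\vee\otimes\bc_{2\xi}.
\end{equation}
The next lemma handles weights which do not vanish on $Z$.

\begin{lem}
Let $Z\subset J\subset I$, $\xi\in P_Z^+$ and $\kappa\in P^+$. There is a surjection of $(\lie l_Z\oplus\lie u_J)$-modules
$$V_J(\xi+\kappa)\to V_J(\xi)\otimes V_Z(\kappa),$$
where $\lie u_J$ acts by zero on $V_Z(\kappa)$.
\end{lem}

\begin{proof}
Compose $V_J(\xi+\kappa)\to V_J(\xi)\otimes V_J(\kappa)$ with the projection of the second factor onto $V_J(\kappa)/\lie u_JV_J(\kappa)=V_Z(\kappa)$. The image contains $v_\xi\otimes v_\kappa$. Applying $\lie l_Z$, we see that it contains $v_\xi\otimes V_Z(\kappa)$. Applying $\lie u_J$, we see that it is the whole space.
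\end{proof}

\section{Proof of Theorem~\ref{main}\,{\rm(ii)}}\label{s5}

\subsection{}\label{reduce}
Take $Z=I\setminus\supp\lambda$, and define $\xi,\eta\in P_Z^+$ by
$$
\xi(h_i)=\min\{\lambda_1(h_i),\lambda_2(h_i)\},\qquad\eta(h_i)=\min\{\mu_1(h_i),\mu_2(h_i)\}.
$$
By \eqref{order} we have $\eta-\xi\in P^+$. Together with \eqref{box} this gives
\begin{equation}\label{large}
b_i\le(\lambda-\eta)(h_i)\le(\lambda-\xi)(h_i),\qquad i\notin Z .
\end{equation}
Define two splittings by
\begin{align*}
J&=\{i:\lambda_1(h_i)\le\lambda_2(h_i)\},&K&=Z\cup(I\setminus J),\\
J'&=\{i:\mu_1(h_i)\le\mu_2(h_i)\},&K'&=Z\cup(I\setminus J').
\end{align*}
Then $\lambda_1$ agrees with $\xi$ at the nodes of $J$ and with $\lambda-\xi$ at the other nodes. The same is true of $\lambda_2$ and $K$. In particular, $V_J(\lambda_1)=V_J(\xi)\otimes\bc_{\lambda_1-\xi}$ and $V_K(\lambda_2)=V_K(\xi)\otimes\bc_{\lambda_2-\xi}$. The analogous statements hold for $\bmu$, $\eta$ and $(J',K')$. Lemma~\ref{levi} and \eqref{Ddual} now give
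\begin{align*}
m_\nu(\blambda)&\le[D_{J,K}(\xi)^\vee\otimes\bc_\lambda:V_Z(\nu)],\\
m_\nu(\bmu)&=[D_{J',K'}(\eta)^\vee\otimes\bc_\lambda:V_Z(\nu)],
\end{align*}
where the equality uses \eqref{box}. Only the components of multidegree $\bob=(b_i)_{i\notin Z}$ contribute to these multiplicities. They are $\lie l_Z$-submodules of $\bc[\lie u]$, so Theorem~\ref{main}(ii) follows from the next statement.

\begin{prop}
Every element of $D_{J,K}(\xi)$ of multidegree $\bob$ lies in $D_{J',K'}(\eta)$.
\end{prop}

The rest of the section proves this proposition.

\subsection{}
Apply Lemma~\ref{leading}(d) to $J=(J\cap J')\cup(J\cap K')$ and to $K=(K\cap J')\cup(K\cap K')$. It shows that we need only consider products
$$g_1g_2g_3g_4\cdot m$$
of multidegree $\bob$, where $g_1,g_2,g_3,g_4$ are multihomogeneous elements of
$$L_{J\cap J'}(\xi),\qquad L_{K\cap J'}(\xi),\qquad L_{J\cap K'}(\xi),\qquad L_{K\cap K'}(\xi),$$
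respectively, and $m$ is a monomial in variables $z_\alpha$ for which $I(\alpha)$ lies in none of these four subsets of $I$. Write $m=m'm''m'''$ with $m'\in\bc[\lie u_{J'}]$, $m''\in\bc[\lie u_{K'}]$ and $m'''\in\bc[\lie c_{J',K'}]$. It is enough to show that
$$
g_1g_2m'\in L_{J'}(\eta),\qquad g_3g_4m''\in L_{K'}(\eta).
$$
We prove the first statement. The second is obtained by replacing $J'$ and $\mu_1$ with $K'$ and $\mu_2$.

Let $(c_i)_{i\notin Z}$ be the multidegree of $g_1g_2$, and write $m'=z_{\gamma_1}\cdots z_{\gamma_r}$. Each set $I(\gamma_j)$ is contained in $J'$, and is contained in neither $J$ nor $K$. For $i\notin Z$ put
$$
t_i=\eta(h_i)-\min\{\xi(h_i),c_i\}\ge0 .
$$

\subsection{}\label{hall}
The next lemma is where \eqref{order} is used for roots which are not simple.

\begin{lem}
One can choose nodes $i_j\in I(\gamma_j)\setminus Z$, $1\le j\le r$, so that each $i\notin Z$ is chosen at most $t_i$ times.
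\end{lem}

\begin{proof}
Apply Hall's marriage theorem with $t_i$ copies of the node $i$. We must show that, for each nonempty $S\subset\{1,\dots,r\}$,
\begin{equation}\label{hallineq}
\#S\le\sum_{i\in U\setminus Z}t_i,\qquad\text{where }U=\bigcup_{j\in S}I(\gamma_j).
\end{equation}
Each $I(\gamma_j)$ is connected, so both sides are additive over the connected components of $U$. We may therefore assume that $U$ is connected. Then $h_U$ is a positive coroot. Since $U\subset J'$, \eqref{order} gives
$$
\min\{\lambda_1(h_U),\lambda_2(h_U)\}\le\mu_1(h_U)=\eta(h_U).
$$

Suppose that $\lambda_1(h_U)\le\eta(h_U)$. By \eqref{large},
$$
\eta(h_U)\ge\sum_{i\in U\cap J}\xi(h_i)+\sum_{i\in U\setminus J}(\lambda-\xi)(h_i)\ge\sum_{i\in U\cap J}\xi(h_i)+\sum_{i\in U\setminus J}b_i .
$$
We have $t_i\ge(\eta-\xi)(h_i)$ for $i\in J\setminus Z$, and $t_i\ge\eta(h_i)-c_i$ for $i\notin J$. Since $\xi$ and $\eta$ vanish on $Z$, it follows that
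$$
\sum_{i\in U\setminus Z}t_i\ge\sum_{i\in U\setminus J}(b_i-c_i).
$$
The product $g_1g_2g_3g_4m$ has multidegree $\bob$. Hence, for $i\notin Z$, the number $b_i-c_i$ is at least the number of $j$ with $i\in I(\gamma_j)$. For every $j\in S$ the set $I(\gamma_j)$ meets $U\setminus J$. So the last sum is at least $\#S$, which proves \eqref{hallineq}.

If instead $\lambda_2(h_U)\le\eta(h_U)$, the same argument applies with $K$ in place of $J$.
\end{proof}

\subsection{}
The multidegrees of $g_1$ and $g_2$ are supported on the disjoint sets $J\setminus Z$ and $K\setminus Z$. So parts (a) and (c) of Lemma~\ref{leading} give
$$
g_1g_2\in L_{J'}(\bar\xi),\qquad\bar\xi=\sum_{i\notin Z}\min\{\xi(h_i),c_i\}\,\omega_i .
$$
Part (b) gives $z_{\gamma_j}\in L_{J'}(\omega_{i_j})$, with $i_j$ as in Lemma~\ref{hall}. By that lemma, $\eta-\bar\xi-\sum_j\omega_{i_j}$ lies in $P_Z^+$. Another application of part (a) yields $g_1g_2m'\in L_{J'}(\eta)$. This proves Proposition~\ref{reduce}, and with it Theorem~\ref{main}(ii).\qed

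\section{Proof of Theorem~\ref{main}\,{\rm(iii)}}\label{s6}

\subsection{}
Put $\xi=\lambda_2$. Since $\lambda_1-\xi$ is dominant, the inequalities \eqref{order} for the simple roots show that
$$
\mu_1=\xi+\kappa_1,\qquad\mu_2=\xi+\kappa_2,\qquad\lambda_1=\xi+\kappa_1+\kappa_2
$$
with $\kappa_1,\kappa_2\in P^+$. Take $Z=I\setminus\supp\xi$, and consider the $\lie l_Z$-module
$$
Y=V(\xi)\otimes\bc_\xi\otimes V_Z(\kappa_1)\otimes V_Z(\kappa_2).
$$
The product of the last three factors contains $V_Z(\lambda_1)$. Hence Lemma~\ref{levi}, for the splitting $(Z,I)$, gives
\begin{equation}\label{upper}
m_\nu(\blambda)\le[V_Z(\lambda_1)\otimes V(\xi):V_Z(\nu)]\le[Y:V_Z(\nu)].
\end{equation}
In cases (a) and (b) we show that the right side is at most $m_\nu(\bmu)$ whenever $m_\nu(\blambda)\ne0$.

\subsection{}
\emph{Case} (a). Let $\nu=\lambda-\sum b_i\alpha_i$ satisfy $m_\nu(\blambda)\ne0$. Then $\nu-\lambda_1$ is a weight of $V(\xi)$. So for $i\notin Z$ we have
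$$b_i\le d_i\le\lambda(h_i)/2\le\max\{\mu_1(h_i),\mu_2(h_i)\}.$$
Put $J=Z\cup\{i:\mu_1(h_i)\le\mu_2(h_i)\}$ and $K=Z\cup(I\setminus J)$. The equality case of Lemma~\ref{levi}, followed by Lemma~\ref{Dspace} and \eqref{Ddual}, gives
\begin{align*}
m_\nu(\bmu)&=[V_J(\mu_1)\otimes S(\lie c_{J,K})\otimes V_K(\mu_2):V_Z(\nu)]\\
&\ge[D_{J,K}(\xi)^\vee\otimes\bc_{2\xi}\otimes V_Z(\kappa_1)\otimes V_Z(\kappa_2):V_Z(\nu)].
\end{align*}
By Lemma~\ref{leading}(d) we have $L_I(\xi)\subset D_{J,K}(\xi)$. By \eqref{dual}, $V(\xi)\otimes\bc_\xi$ is therefore a quotient of $D_{J,K}(\xi)^\vee\otimes\bc_{2\xi}$. Hence $m_\nu(\bmu)\ge[Y:V_Z(\nu)]$, and \eqref{upper} finishes this case.

\subsection{}
\emph{Case} (b). We may assume that $\xi\ne0$, since case (a) covers $\xi=0$. Then $Z=I\setminus\{i\}$ and $\lie u$ is abelian. We have $V(\xi)\cong(S(\lie u)/\mathcal I)\otimes\bc_\xi$ for an $\lie l_Z$-stable ideal $\mathcal I$. The degree of a monomial in $S(\lie u)$ is determined by its weight, so $\mathcal I$ is homogeneous, and hence stable under the automorphism induced by $u\mapsto-u$. The $\lie u$-coinvariants of $V(\xi)\otimes V(\xi)$ are therefore
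$$
\bigl(S(\lie u)/\mathcal I\otimes_{S(\lie u)}S(\lie u)/\mathcal I\bigr)\otimes\bc_{2\xi}\cong V(\xi)\otimes\bc_\xi .
$$
Lemma~\ref{Dspace} gives a surjection of $(\lie l_Z\oplus\lie u)$-modules
$$
V(\bmu)\to V(\xi)\otimes V(\xi)\otimes V_Z(\kappa_1)\otimes V_Z(\kappa_2).
$$
Taking $\lie u$-coinvariants, we obtain a surjection $V(\bmu)/\lie uV(\bmu)\to Y$. By \eqref{coinv}, $m_\nu(\bmu)\ge[Y:V_Z(\nu)]$ for all $\nu\in P^+$, and \eqref{upper} again applies.

\subsection{}
\emph{Case} (c). Here $\xi=(\ell-1)\rho$ and $\kappa_2=\ell\eta$ for some $\eta\in P^+$. We work with finite-dimensional modules of type $1$ over Lusztig's quantum group of $\lie g$ at a primitive complex $\ell$-th root of unity. Let $\Delta(\kappa)$, $\kappa\in P^+$, be the Weyl module, which has character $\chi(\kappa)$, and let $\St=\Delta(\xi)$ be the Steinberg module. Let $V(\eta)^{[\ell]}$ be the pullback of $V(\eta)$ by the quantum Frobenius map. We use the following standard facts.
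\begin{enumerate}
\item The tensor product of the highest weight vectors of $\Delta(\kappa)\otimes\Delta(\kappa')$ generates a submodule isomorphic to $\Delta(\kappa+\kappa')$ \cite[Chapter 27]{L2}.
\item The module $\St\otimes V(\eta)^{[\ell]}$ is simple and isomorphic to $\Delta(\xi+\ell\eta)$ \cite{L1,APW,AW}.
\item For every finite-dimensional module $E$, the module $\St\otimes E$ is projective, and hence has a filtration by Weyl modules \cite{APW,AW}.
\end{enumerate}

Inside $\Delta(\kappa_1)\otimes\St\otimes V(\eta)^{[\ell]}$, let $X$ be the submodule generated by the product of the three highest weight vectors. Grouping the last two factors and using (2) and (1), we get $X\cong\Delta(\lambda_1)$. Grouping the first two factors and using (1), we see that $X$ lies in a submodule $X'\cong\Delta(\mu_1)\otimes V(\eta)^{[\ell]}$. Put $E=X'/X$. By (2),
$$
\ch(\St\otimes E)=\chi(\mu_1)\chi(\mu_2)-\chi(\lambda_1)\chi(\lambda_2).
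$$
By (3), the left side is a sum of characters $\chi(\nu)$, $\nu\in P^+$. Hence $V(\blambda)\hookrightarrow V(\bmu)$, and the proof of Theorem~\ref{main} is complete.\qed

\end{document}
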